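\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\U}{\mathbb U}
\newcommand{\T}{\mathbb T}
\newcommand{\Pow}{\mathbb P}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Luk}{\text{\normalfont\L}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\adj}{\mathrel{\#}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Weighted Power Sets and Linear Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}
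\keywords{distributive law, power-set monad, quantale, linear equation, tree algebra}

\begin{abstract}
We prove that a monad on many-sorted sets distributes over all weighted power-set monads if, and only if, it is presented by linear equations. The result holds for every regular bound on the arities and makes no assumption on the monad. In particular, the monads that distribute over every commutative monad are exactly the finitary linear ones. For ordered sets, we extend Blumensath's existence and uniqueness theorem from polynomial monads to all accessible ones.
\end{abstract}

\maketitle

\section{Introduction}

Many constructions of algebraic language theory pass from an algebra to its power set. For the algebras of a monad~$\M$, this step is governed by a distributive law of~$\M$ over the power-set monad. Blumensath~\cite{Blu23}, motivated by languages of infinite trees, studied such laws for \emph{polynomial} monads on ordered sets. His theorem says that there is at most one law, and that there is one precisely when the monad is linear. He asks for an extension to quotients of polynomial monads, where he expects some form of linearity to be the right condition. He also asks what happens for weighted power sets and for other monads in place of the power set.

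The relevance of linear equations to power sets goes back to Gautam~\cite{Gau57}. Manes and Mulry~\cite{MM07} showed that a finitary monad presented by linear equations distributes over every commutative monad, and Fujii et~al.~\cite{FTMH26} have recently placed this construction in a general framework. There are converses for the \emph{canonical} lifting of the operations~\cite{PRSW20}, and there are no-go theorems for theories containing equations of certain shapes~\cite{ZM22}. The strongest result on arbitrary laws over the power set that we know of is due to Goncharov et~al.~\cite{GHNSW26}: an accessible set functor has such a law if, and only if, it preserves weak pullbacks, and the law is then unique. They also show that uniqueness fails without accessibility.

Once we leave polynomial monads, the ordinary power set no longer detects linearity (Example~\ref{ex:limits}). Our main result, Theorem~\ref{thm:main}, is that the weighted power sets do. Let $\kappa$ be an infinite regular cardinal. \emph{A monad on many-sorted sets distributes over the power-set monads for all quantales of weights with products of length less than~$\kappa$ if, and only if, it is presented by linear equations between operations of arity less than~$\kappa$.} The monad need not be polynomial or accessible, and the laws need not be canonical or related to each other. The case $\kappa=\aleph_1$ covers infinite trees. The case $\kappa=\aleph_0$ gives the converse of the theorem of Manes and Mulry.

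Section~\ref{sec:weights} introduces weighted power sets. In Section~\ref{sec:exact} we determine which accessible monads on ordered sets distribute over the upwards-closed power set, and we show that a law for any weights yields an unweighted one. This contains Blumensath's theorem, with a correction to its definition of linearity. The main theorem is proved in Section~\ref{sec:linear}. Finally, Section~\ref{sec:choice} discusses which weights are needed: a single quantale suffices for finitary monads, while no set of quantales suffices in general.

\section{Weighted power sets}
\label{sec:weights}

We fix a set~$\Xi$ of sorts and work in the category $\Pos^\Xi$ of sorted partial orders or in the category $\Set^\Xi$ of sorted sets. In the latter, $\leq$~is to be read as equality. A sorted set is identified with the disjoint union of its components. For an unsorted set~$K$, we write $A\times K$ for the disjoint union of $K$~copies of~$A$. Monads on $\Set$ act on $\Set^\Xi$ sort by sort. Throughout, $\kappa$~is an infinite regular cardinal, and \emph{small} means of size less than~$\kappa$.

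\begin{defi}\label{def:quantale}
A \emph{$\kappa$-quantale} is a complete lattice~$V$ with a product $\prod_{i\in I}a_i$ for every small family, such that
\begin{enumerate}
\item the product of a one-element family is its member;
\item $\prod_{i\in I}a_i=\prod_{j\in J}\prod_{i\in f^{-1}(j)}a_i$, for every map $f:I\to J$ of small sets;
\item $\prod_{i\in I}\bigvee_{j\in J_i}a_{ij}=\bigvee_{f\in\prod_iJ_i}\prod_{i\in I}a_{if(i)}$, for arbitrary sets~$J_i$.
\end{enumerate}
We write $1$ for the empty product and $0$ for the least element, and we require $0\neq1$. We call $V$ \emph{integral} if $1$~is its greatest element. A \emph{quantale} is an $\aleph_0$-quantale. In particular, our quantales are commutative.
\end{defi}

For a statement~$\varphi$, we set $[\varphi]:=1$ if it is true and $[\varphi]:=0$ otherwise.

\begin{defi}
Let $V$ be a quantale.

(a) A \emph{$V$-relation} $R:A\rightsquigarrow B$ assigns a value $R(a,b)\in V$ to all $a\in A$ and $b\in B$ of the same sort. It is required to be antitone in~$a$ and monotone in~$b$. Identities and composition are given by
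\[
 \id(a,b):=[a\leq b],\qquad (R\then S)(a,c):=\bigvee_b R(a,b)\,S(b,c).
\]
We order $V$-relations pointwise. For a function $f:A\to B$, we set
\[
 f_*(a,b):=[f(a)\leq b]\qquad\text{and}\qquad f^*(b,a):=[b\leq f(a)].
\]

(b) The monad $\U_V$ on $\Pos^\Xi$ maps $A$ to the sets of monotone functions $A_\xi\to V$, with the reverse pointwise order. The monad $\Pow_V$ on $\Set^\Xi$ maps $X$ to the sets $V^{X_\xi}$. In both cases the monad structure is the one whose Kleisli category consists of the $V$-relations, with a function~$f$ represented by~$f_*$.
\end{defi}

For $V=\{0,1\}$ we obtain the upwards-closed power-set monad~$\U$ of~\cite{Blu23} and the usual power-set monad~$\Pow$. Every $\Pow_V$ is a commutative monad. We will often use that $(f_*\then R)(a,c)=R(f(a),c)$.

An \emph{extension} of a functor~$\M$ to $V$-relations is a functor~$\E$ on the category of $V$-relations with $\E A=\M A$ and $\E f_*=(\M f)_*$. We say that a monad~$\M$ \emph{distributes over} a monad~$\N$ if there is a distributive law $\M\N\Rightarrow\N\M$.

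\begin{thm}[Beck~\cite{Bec69}]\label{thm:beck}
Distributive laws of $\langle\M,\mu,\varepsilon\rangle$ over~$\N$ correspond bijectively to liftings of~$\N$ to the category of\/ $\M$-algebras, and to extensions of the monad~$\M$ to the Kleisli category of\/~$\N$. For $\N=\U_V$ or $\N=\Pow_V$, the latter are the extensions~$\E$ of the functor~$\M$ such that, for all~$R$,
\begin{equation}\label{eq:nat}
 R\then\varepsilon_*=\varepsilon_*\then\E R
 \qquad\text{and}\qquad
 \E\E R\then\mu_*=\mu_*\then\E R.
\end{equation}
\end{thm}

We will build quantales by the familiar method of taking a quotient by a nucleus. Let $\mathcal S$ be a non-empty set with \emph{partial} products of small families. We assume conditions (1) and (2) of Definition~\ref{def:quantale}, where one side of~(2) is defined exactly when the other one is. For $A_i\subseteq\mathcal S$, let $\prod_iA_i$ be the set of all defined products $\prod_iS_i$ with $S_i\in A_i$.

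\begin{lem}\label{lem:nucleus}
Let $\cl$ be a closure operator on~$\mathcal S$ such that $\cl\emptyset=\emptyset$ and
\begin{equation}\label{eq:nucleus}
 \prod_i\cl A_i\subseteq\cl\prod_iA_i.
\end{equation}
Then the closed sets form a $\kappa$-quantale with joins $\cl\bigcup_iA_i$ and products $\cl\prod_iA_i$. The product of $\cl\{S\}$ and $\cl\{T\}$ is $\cl\{ST\}$ if $ST$ is defined, and $0$ otherwise.
\end{lem}
\begin{proof}
The power set of~$\mathcal S$ satisfies (1)--(3). By~\eqref{eq:nucleus} we have $\cl\prod_i\cl A_i=\cl\prod_iA_i$. Hence $\cl$ is a surjection onto the closed sets that preserves joins and products, and the axioms carry over. Finally, $0=\emptyset$ while $1\neq\emptyset$.
\end{proof}

\section{Exact monads}
\label{sec:exact}

An extension need not preserve the order on relations. We start with two conditions that force it to do so.

\begin{defi}
(a) A subset $A_0\subseteq A$ \emph{supports} $t\in\M A$ if $t$ lies in the image of $\M A_0\to\M A$.

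(b) A functor~$\M$ is \emph{bounded} if, for every~$A$, there is a set $K\neq\emptyset$ such that each element of $\M(A\times K)$ is supported by $A\times(K\setminus\{k\})$, for some $k\in K$.

(c) A functor~$\M$ on $\Pos^\Xi$ is \emph{locally monotone} if $f\leq g$ implies $\M f\leq\M g$.
\end{defi}

A functor preserving $\kappa$-filtered colimits is bounded, with $K=\kappa$. Hence all accessible functors are bounded, and so are all quotients of polynomial functors. Boundedness is a variant of the elementwise boundedness of~\cite{GHNSW26}, where the next lemma is proved for $\Set$ and $V=\{0,1\}$.

\begin{lem}\label{lem:monotone}
Let $\M$ be a bounded functor on $\Set^\Xi$ or $\Pos^\Xi$, or a locally monotone functor on $\Pos^\Xi$. Every extension~$\E$ of\/~$\M$ to $V$-relations is monotone and satisfies $\E f^*=(\M f)^*$.
\end{lem}
\begin{proof}
Viewed as a function $\M A\to\U_V\M B$, the relation $\E R$ is $\delta\circ\M R$, where $\delta$~is the image under~$\E$ of the relation $\U_VB\rightsquigarrow B$ given by the identity function. So $\E$ is monotone if $\M$ is locally monotone.

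Suppose that $\M$ is bounded, and let $R\leq S$ be relations $A\rightsquigarrow B$. Choose $K$ for~$A$ and let $p:A\times K\to A$ be the projection. Fix $t\in\M A$ and $s\in\M B$. Since $p^*\then p_*=\id$, we have
\begin{equation}\label{eq:split}
 \bigvee\{\,\E p^*(t,u)\mid \M p(u)\leq t\,\}=1.
\end{equation}
Consider such an element~$u$. There is some~$k$ with $u=\M j(u_0)$, where $j$ is the inclusion of $A\times(K\setminus\{k\})$. Let $Q:A\times K\rightsquigarrow B$ agree with~$S$ on the $k$-th copy of~$A$ and with~$R$ on the others. Then $p^*\then Q=S$ and $j_*\then Q=(p\circ j)_*\then R$. The second equation gives
\[
 \E Q(u,s)=\E R(\M p(u),s)\geq\E R(t,s),
\]
and the first one therefore gives
\[
 \E p^*(t,u)\,\E R(t,s)\leq\E p^*(t,u)\,\E Q(u,s)\leq\E S(t,s).
\]
Taking the join over~$u$ and using~\eqref{eq:split}, we obtain $\E R(t,s)\leq\E S(t,s)$.

The inequalities $\id\leq f_*\then f^*$ and $f^*\then f_*\leq\id$ are preserved by~$\E$. Thus $\E f^*$ and $(\M f)^*$ are both right adjoint to $(\M f)_*$, and so they coincide.
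\end{proof}

\begin{defi}
(a) Functions $p:P\to A$, $q:P\to B$, $f:A\to C$, $g:B\to C$ form an \emph{exact square} if $f_*\then g^*=p^*\then q_*$, that is, if
\[
 f(a)\leq g(b)\quad\iff\quad a\leq p(c)\text{ and }q(c)\leq b,\text{ for some }c\in P.
\]

(b) A natural transformation $\alpha:\F\Rightarrow\G$ is \emph{exact} if $\alpha_*\then(\G f)^*=(\F f)^*\then\alpha_*$ for all~$f$, that is, if
\[
 \alpha(s)\leq\G f(t)\quad\text{implies}\quad s\leq\F f(r)\text{ and }\alpha(r)\leq t,\text{ for some }r.
\]

(c) A monad is \emph{exact} if it preserves exact squares and its unit and multiplication are exact.
\end{defi}

In $\Set^\Xi$ the exact squares are the weak pullbacks, and exact monads are usually called weakly cartesian.

\begin{cor}\label{cor:exact}
Let $\M$ be a monad whose functor is as in Lemma~\ref{lem:monotone}. If it distributes over some $\U_V$ or $\Pow_V$, respectively, then it is exact.
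\end{cor}
\begin{proof}
Apply $\E$ to the equation defining an exact square, and take $R=f^*$ in~\eqref{eq:nat}.
\end{proof}

For the converse we use the relation lifting of Barr~\cite{Bar70}, in the ordered version of B\'ilkov\'a et~al.~\cite{BKPV11}. For monads on $\Set$, see also~\cite{Gar20}.

\begin{thm}\label{thm:pos}
Let $\M$ be a monad on $\Pos^\Xi$ that is bounded or locally monotone. The following statements are equivalent.
\begin{enumerate}
\item $\M$ distributes over $\U_V$, for some quantale~$V$.
\item $\M$ distributes over~$\U$.
\item $\M$ is exact.
\end{enumerate}
Furthermore, there is at most one distributive law of\/~$\M$ over~$\U$.
\end{thm}
\begin{proof}
$(2)\Rightarrow(1)$ is trivial and $(1)\Rightarrow(3)$ is Corollary~\ref{cor:exact}. Every $\{0,1\}$-relation $R:A\rightsquigarrow B$ has the form $p^*\then q_*$, for instance with the projections of its graph. By Lemma~\ref{lem:monotone}, every extension satisfies
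\begin{equation}\label{eq:barr}
 \E R=(\M p)^*\then(\M q)_*.
\end{equation}
This proves uniqueness.

For $(3)\Rightarrow(2)$, we take~\eqref{eq:barr} as a definition. Extend the order of $A+B$ by setting $a\leq b$ whenever $R(a,b)=1$, and let $f$ and $g$ be the two inclusions. Then $R=f_*\then g^*$. As $\M$ preserves exact squares, the right-hand side of~\eqref{eq:barr} equals $(\M f)_*\then(\M g)^*$. So it does not depend on $p$ and~$q$. In particular, $\E h_*=(\M h)_*$ and $\E h^*=(\M h)^*$, for all functions~$h$.

Let $S=(p')^*\then q'_*$ be composable with~$R$, and write $q_*\then(p')^*=k^*\then l_*$. This is an exact square, and $R\then S=(p\circ k)^*\then(q'\circ l)_*$. Hence
\[
 \E(R\then S)=(\M p)^*\then(\M k)^*\then(\M l)_*\then(\M q')_*=\E R\then\E S.
\]
Finally, \eqref{eq:nat} holds for $R=h_*$ by naturality and for $R=h^*$ by exactness. Hence it holds for their composites.
\end{proof}

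Recall that a functor is \emph{polynomial} if it has the form $A\mapsto\sum_{i\in I}A^{D_i}$ with unordered sorted sets~$D_i$. A natural transformation $\alpha:\sum_iA^{D_i}\Rightarrow\sum_jA^{C_j}$ is given by $\alpha\langle i,s\rangle=\langle\alpha'(i),s\circ\alpha''_i\rangle$, for certain \emph{position maps} $\alpha''_i:C_{\alpha'(i)}\to D_i$; see \cite[Section~3]{Blu23}.

\begin{cor}\label{cor:poly}
Let $\M$ be a polynomial monad on $\Pos^\Xi$. If\/ $\M$ distributes over some $\U_V$, then all position maps of $\mu$ and~$\varepsilon$ are bijective. Conversely, if these maps are bijective and all~$D_i$ are small, then $\M$ distributes over $\U_V$ for every $\kappa$-quantale~$V$.
\end{cor}
\begin{proof}
Let $\alpha:\F\Rightarrow\G$ be an exact transformation of polynomial functors with a position map $\alpha''_i:C\to D$. Consider a factorisation $\alpha''_i=f\circ t$ through an unordered set. Then $\alpha\langle i,\id\rangle=\G f\langle\alpha'(i),t\rangle$, and exactness yields a function~$r$ with $f\circ r=\id$ and $r\circ\alpha''_i=t$. Factorising through the image, we see that $\alpha''_i$ is surjective. Factorising through $C+D$, with $t$~the inclusion, we see that it is injective.

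Conversely, set
\[
 \E R(\langle i,s\rangle,\langle i,t\rangle):=\prod_{v\in D_i}R(s(v),t(v)),
\]
with value~$0$ for different indices. This is an extension by the axioms of a $\kappa$-quantale. It satisfies~\eqref{eq:nat} since products can be rebracketed and reindexed along bijections.
\end{proof}

In particular, the monad~$\T$ of linear trees from~\cite{Blu23} distributes over $\U_V$ for every $\aleph_1$-quantale~$V$, while the monad~$\T^\times$ of non-linear trees distributes over no~$\U_V$ at all.

\begin{rem}
The definition of linearity in~\cite{Blu23} only requires the position maps of~$\mu$ to be injective. This is not sufficient. The monad $A\mapsto A^++\{0\}$ for semigroups with zero satisfies that definition, but its multiplication erases the letter~$a$ in $0\cdot a$. By Corollary~\ref{cor:poly}, it does not distribute over~$\U$. The applications to trees in~\cite{Blu23} are not affected.
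\end{rem}

\section{Linear monads}
\label{sec:linear}

From now on we work in $\Set^\Xi$. Terms are well-founded, but operations may have infinitely many arguments.

\begin{defi}
A term is \emph{linear} if no variable occurs twice in it. An equation is \emph{linear} if both sides are linear and contain the same variables. A monad is \emph{$\kappa$-linear} if it is the free-algebra monad for a set of operations of small arity and a set of linear equations.
\end{defi}

For instance, the monad of linear trees is $\aleph_1$-linear, with one operation for each unlabelled tree. The $\aleph_0$-linear monads on $\Set$ are the analytic monads~\cite{SZ12}. One half of our theorem is the argument of Manes and Mulry~\cite{MM07}, which works for all arities.

\begin{prop}\label{prop:easy}
A $\kappa$-linear monad distributes over $\Pow_V$, for every $\kappa$-quantale~$V$. An $\aleph_0$-linear monad distributes over every commutative monad on $\Set$.
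\end{prop}
\begin{proof}
In both cases the second monad~$\N$ comes with natural maps
\[
 \psi:\prod_{i\in I}\N X_i\to\N\prod_{i\in I}X_i,\qquad\text{for small }I,
\]
that commute with reindexing along bijections, with rebracketing, and with the unit and multiplication of~$\N$. For a commutative monad this is its symmetric monoidal structure~\cite{Koc70}. For $\Pow_V$, we set $\psi((w_i)_i)((x_i)_i):=\prod_iw_i(x_i)$, and these properties follow from the axioms of a $\kappa$-quantale.

Given an algebra~$A$, we interpret an operation~$o$ on $\N A$ by $\N(o^A)\circ\psi$. By induction, every linear term~$s$ is then interpreted by $\N(s^A)\circ\psi$, where $I$~is its set of variables. Hence $\N A$ satisfies all linear equations that hold in~$A$. By the properties of~$\psi$, the functor~$\N$ preserves homomorphisms, and its unit and multiplication are homomorphisms. So $\N$ lifts to the category of algebras and Theorem~\ref{thm:beck} applies.
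\end{proof}

The converse takes three steps, each with its own quantale. We show that the functor is bounded, that its elements have minimal supports, and that repeated variables can be separated. In Sections \ref{sec:bounded}--\ref{sec:atomic} we assume that
\begin{equation}\tag{$\ast$}\label{eq:hyp}
 \text{the functor $\M$ has an extension to $V$-relations, for every $\kappa$-quantale $V$.}
\end{equation}

For $w:X\to V$, we denote by $\Delta_w:X\rightsquigarrow X$ the relation with the values $w(x)$ on the diagonal and $0$ elsewhere. The following observation holds for every extension~$\E$.

\begin{lem}\label{lem:vanish}
If $w$ vanishes outside $X_0\subseteq X$ and $\E\Delta_w(t,t)\neq0$, then $X_0$ supports~$t$.
\end{lem}
\begin{proof}
We have $\Delta_w=R\then i_*$ for some~$R$, where $i$ is the inclusion of~$X_0$. Hence $\E\Delta_w=\E R\then(\M i)_*$.
\end{proof}

\subsection{Boundedness}
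\label{sec:bounded}

For every infinite regular~$\chi$, there are arbitrarily large cardinals~$\lambda$ with
\[
 \lambda^{<\chi}=\lambda<\lambda^\chi,
\]
namely the strong limit cardinals of cofinality~$\chi$. The tree of all sequences over~$\lambda$ of length less than~$\chi$ then has more branches than nodes. For a branch $\sigma:\chi\to\lambda$, we write $\sigma|\alpha$ for its prefix of length~$\alpha$. Counting almost disjoint sets is a classical technique for set functors~\cite{Kou71}. Here we combine it with a collapsing algebra, which lets us choose~$\lambda$ after the set to which $\M$ is applied.

\begin{prop}\label{prop:bounded}
Let $t\in\M X$ and let $\rho:X\to\kappa$ be any map. There is some $\alpha<\kappa$ such that $\{\,x\mid\rho(x)\leq\alpha\,\}$ supports~$t$. In particular, $\M$~is bounded.
\end{prop}
\begin{proof}
Set $Y:=X\times\kappa$. Choose $\lambda\geq|\M Y|$ with $\lambda^{<\kappa}=\lambda<\lambda^\kappa$, and let $\Gamma$ be the set of nodes of the corresponding tree. We topologise $\Gamma^\kappa$ by taking as basic open sets the sets of all extensions of a fixed sequence of length less than~$\kappa$. There are $\lambda$ of them. Let $V$ be the Boolean algebra of regular open sets, with infima as products.

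To see that $V$ is a $\kappa$-quantale, consider a basic set contained in $\bigwedge_i\bigvee_ja_{ij}$. Treating the indices~$i$ one after the other, we can extend its defining sequence so that the set is contained in some $a_{if(i)}$. At limit stages we take unions. As $\kappa$ is regular, we end up with a basic set contained in $\bigwedge_ia_{if(i)}$. This proves the non-trivial inequality of axiom~(3).

For $\gamma\in\Gamma$ and $\beta<\kappa$, let $b_{\gamma,\beta}:=\{\,f\in\Gamma^\kappa\mid f(\beta)=\gamma\,\}$. The union $\bigcup_\beta b_{\gamma,\beta}$ is dense, so
\[
 \bigvee_\beta(b_{\gamma,\beta}\wedge b_{\gamma',\beta})=[\gamma=\gamma'].
\]
For a branch~$\sigma$, define $G_\sigma:X\rightsquigarrow Y$ and $H_\sigma:Y\rightsquigarrow X$ by
\[
 G_\sigma(x,\langle x,\beta\rangle)=H_\sigma(\langle x,\beta\rangle,x):=b_{\sigma|\rho(x),\beta},
\]
all other values being~$0$. Then $G_\sigma\then H_\tau$ is the diagonal relation with values $[\sigma|\rho(x)=\tau|\rho(x)]$.

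Let $\E$ be an extension to $V$-relations. Since $G_\sigma\then H_\sigma=\id$, there are some $u_\sigma\in\M Y$ and a basic set $c_\sigma$ with
\[
 c_\sigma\leq\E G_\sigma(t,u_\sigma)\wedge\E H_\sigma(u_\sigma,t).
\]
There are more than $\lambda$ branches, so we find $\sigma\neq\tau$ with $u_\sigma=u_\tau$ and $c_\sigma=c_\tau$. It follows that $\E(G_\sigma\then H_\tau)(t,t)\neq0$. By Lemma~\ref{lem:vanish}, every $\alpha$ with $\sigma(\alpha)\neq\tau(\alpha)$ is as required.

For boundedness, apply this to the projection $A\times\kappa\to\kappa$.
\end{proof}

By Lemma~\ref{lem:monotone}, all extensions of~$\M$ are therefore monotone and map $f^*$ to $(\M f)^*$. Hence $\M$ preserves weak pullbacks. We note two consequences. The supports of an element are closed under finite intersections. And if $X_0$ supports $\M p(u)$, then $p^{-1}[X_0]$ supports~$u$.

\subsection{Supports}

Next we have to exclude functors such as that of sequences modulo finite changes. This requires a quantale that is not integral.

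Let $\Gamma$ be a set. We use the \emph{letters} $\mathsf e,\mathsf m,\mathsf n$ and $\mathsf g_\gamma,\mathsf h_\gamma$, for $\gamma\in\Gamma$. To multiply a family of letters, we first delete all occurrences of~$\mathsf e$. If nothing remains, the product is~$\mathsf e$. If one letter remains, that letter is the product. If exactly two remain, one of the form $\mathsf g_\gamma$ and one of the form~$\mathsf h_{\gamma'}$, we set
\[
 \mathsf g_\gamma\mathsf h_{\gamma'}:=
 \begin{cases}\mathsf m&\text{if }\gamma=\gamma',\\ \mathsf n&\text{otherwise.}\end{cases}
\]
In all other cases the product is undefined. A \emph{state} is a function~$S$ from $\kappa$ to the letters such that $\dom S:=\{\,\beta\mid S(\beta)\neq\mathsf e\,\}$ is small. States are multiplied pointwise. This gives a set~$\mathcal S$ with partial products as in Section~\ref{sec:weights}.

For a small set $Z\subseteq\kappa$, we call a state~$T$ a \emph{$Z$-approximation} of~$S$ if every $\beta<\kappa$ satisfies one of the following conditions:
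\begin{itemize}
\item $T(\beta)=S(\beta)$;
\item $T(\beta)=\mathsf e$ and $S(\beta)=\mathsf n$;
\item $T(\beta)=\mathsf m$, $S(\beta)=\mathsf e$, and $\beta\notin Z$.
\end{itemize}
Let $\cl A$ be the set of states that have a $Z$-approximation in~$A$, for every small~$Z$. For a letter~$x$, we write $x^\beta$ for the closure of the state with $x$ at position~$\beta$ and $\mathsf e$ elsewhere.

\begin{lem}\label{lem:letters}
The closed sets form a $\kappa$-quantale $V_\Gamma$ with the following properties.
\begin{enumerate}
\item[(a)] Its unit consists of the states with values in $\{\mathsf e,\mathsf n\}$. In particular, $\mathsf n^\beta\leq1$.
\item[(b)] $\mathsf m^\beta\mathsf m^\beta=0$ and $1\leq\bigvee_\beta\mathsf m^\beta$.
\item[(c)] If $\bigvee_ia_i=1$, then $a_i=1$ for some~$i$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly $\cl$ is monotone and extensive, and $\cl\emptyset=\emptyset$. For $Z\supseteq\dom S$, a $Z$-approximation of a $Z$-approximation of~$S$ is one of~$S$. Hence $\cl$ is idempotent.

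For~\eqref{eq:nucleus}, let $S=\prod_iS_i$ with $S_i\in\cl A_i$, and let $Z$ be small. Well-order the indices and choose recursively a $Z_i$-approximation $T_i\in A_i$ of~$S_i$, where
\[
 Z_i:=Z\cup\dom S\cup\bigcup_{j<i}\dom T_j.
\]
Let $\beta\in\dom S$. Then $T_i(\beta)=S_i(\beta)$ for all~$i$, unless one of these letters is~$\mathsf n$ and has been changed to~$\mathsf e$. In that case all other letters are~$\mathsf e$. For $\beta\notin\dom S$, all $T_i(\beta)$ are~$\mathsf e$, except for at most one, which is~$\mathsf m$ and can only occur if $\beta\notin Z$. Thus $\prod_iT_i$ is defined and is a $Z$-approximation of~$S$. So Lemma~\ref{lem:nucleus} applies.

Statements (a) and (b) follow directly from the definitions. For~(c), some~$a_i$ contains an approximation of the constant state~$\mathsf e$. Its values lie in $\{\mathsf e,\mathsf m\}$, and also in $\{\mathsf e,\mathsf n\}$ because $a_i\leq1$. So it is the constant state, and $a_i=1$.
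\end{proof}

\begin{defi}
An element $u\in\M D$ is \emph{reduced} if no proper subset of~$D$ supports it. We call $D$ its \emph{arity}. A \emph{refinement} of $t\in\M X$ is a reduced element~$u$ such that $t=\M f(u)$, for some~$f$.
\end{defi}

Note that, if $\M q(r)$ is reduced, then $q$ is surjective.

\begin{prop}\label{prop:supports}
Every $t\in\M X$ has a refinement, and every reduced element has small arity.
\end{prop}
\begin{proof}
If $u\in\M D$ with $|D|\geq\kappa$, we can apply Proposition~\ref{prop:bounded} to a surjection $D\to\kappa$. It shows that $u$ is not reduced.

For the first claim, it suffices to show that the intersection~$K$ of all supports of~$t$ is a support. Suppose otherwise. Call a subset of~$X$ \emph{null} if its complement supports~$t$. Then $X\setminus K$ is not null, but all its finite subsets are. Choose a non-null set $C\subseteq X\setminus K$ of least cardinality, and let $\chi$ be the cofinality of~$|C|$. There is a map $\rho:C\to\chi$ such that each set $C_\alpha:=\{\,x\in C\mid\rho(x)\leq\alpha\,\}$ has cardinality less than~$|C|$ and is therefore null.

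Let $Y:=X\times\kappa$ with projection $p:Y\to X$. Choose $\lambda\geq|\M Y|+2^\kappa$ with $\lambda^{<\chi}=\lambda<\lambda^\chi$, let $\Gamma$ be the set of nodes of the corresponding tree, and let $\E$ be an extension to $V_\Gamma$-relations. For a branch~$\sigma$, we define diagonal relations $G_\sigma$, $H_\sigma$, and $Q$ on~$Y$. For $x\in C$, their values at $\langle x,\beta\rangle$ are, respectively,
\[
 \mathsf g^\beta_{\sigma|\rho(x)},\qquad\mathsf h^\beta_{\sigma|\rho(x)},\qquad\mathsf m^\beta.
\]
For $x\notin C$, all three values are~$1$. Thus $G_\sigma\then H_\sigma=Q$, for all~$\sigma$. We claim that
\begin{equation}\label{eq:claim}
 \E Q(u,u')\leq[u=u'],\qquad\text{whenever }\M p(u)=t.
\end{equation}

Set $c:=[u=u']$ and suppose that $\E Q(u,u')\not\leq c$. Since $c$ is a closed set, we can find, for every~$\sigma$, an element $v_\sigma\in\M Y$ and states
\[
 S_\sigma\in\E G_\sigma(u,v_\sigma)\qquad\text{and}\qquad T_\sigma\in\E H_\sigma(v_\sigma,u')
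\]
such that $S_\sigma T_\sigma$ is defined and does not belong to~$c$. If $c=1$, let $\beta_\sigma$ be a position where $S_\sigma T_\sigma$ has a value outside $\{\mathsf e,\mathsf n\}$. If $c=0$, set $\beta_\sigma:=0$. The \emph{pattern} of a state is obtained by erasing the indices of the letters $\mathsf g_\gamma$ and~$\mathsf h_\gamma$. There are at most $\lambda$ possibilities for the tuple consisting of $v_\sigma$, $\beta_\sigma$, the letter $T_\sigma(\beta_\sigma)$, and the pattern of~$T_\sigma$. So two branches $\sigma\neq\tau$ have the same tuple.

Whether a product is defined depends only on the patterns. Hence $S_\sigma T_\tau$ is defined, and it agrees with $S_\sigma T_\sigma$ at~$\beta_\sigma$. Consequently, it does not belong to~$c$, and
\[
 \E(G_\sigma\then H_\tau)(u,u')\not\leq c.
\]
On the other hand, fix $\alpha$ with $\sigma(\alpha)\neq\tau(\alpha)$ and let $i$ be the inclusion of $Y_0:=(X\setminus C_\alpha)\times\kappa$. On~$Y_0$, each diagonal value of $G_\sigma\then H_\tau$ is $1$ or some~$\mathsf n^\beta$. So $i_*\then G_\sigma\then H_\tau\leq i_*$. Since $C_\alpha$ is null, $Y_0$ supports~$u$, say $u=\M i(u_0)$. By monotonicity,
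\[
 \E(G_\sigma\then H_\tau)(u,u')=\E(i_*\then G_\sigma\then H_\tau)(u_0,u')\leq(\M i)_*(u_0,u')=c.
\]
This contradiction proves~\eqref{eq:claim}.

By Lemma~\ref{lem:letters}\,(b), we have $\id\leq p^*\then Q\then p_*$. Applying~$\E$ and using~\eqref{eq:claim}, we obtain
\[
 1\leq\bigvee\{\,\E Q(u,u')\mid\M p(u)=t=\M p(u')\,\}=\bigvee\{\,\E Q(u,u)\mid\M p(u)=t\,\}\leq1.
\]
By Lemma~\ref{lem:letters}\,(c), there is some~$u$ with $\M p(u)=t$ and $\E Q(u,u)=1$. Then $\E(Q\then Q)(u,u)\neq0$. But $Q\then Q$ vanishes on $C\times\kappa$. By Lemma~\ref{lem:vanish}, the set $(X\setminus C)\times\kappa$ supports~$u$. So $X\setminus C$ supports~$t$, contrary to the choice of~$C$.
\end{proof}

\subsection{Atomic elements}
\label{sec:atomic}

The following elements will play the role of linear terms.

\begin{defi}
A reduced element~$u$ is \emph{atomic} if, whenever $u=\M q(r)$ with $r$ reduced, the function~$q$ is injective.
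\end{defi}

To find them, we evaluate elements in an integral quantale~$V$. Let $\E$ be an extension to $V$-relations. For $w:X\to V$ we have $\Delta_w\leq\id$, so $\E\Delta_w$ is diagonal. We set
\[
 W_t(w):=\E\Delta_w(t,t).
\]
For a reduced element $u\in\M D$ and $d\in D$, let $\varphi_{u,d}(a):=W_u(w)$, where $w$ has the value~$a$ at~$d$ and $1$ elsewhere. The next lemma only uses that $\M$ is bounded.

\begin{lem}\label{lem:W}
\leavevmode
\begin{enumerate}
\item[(a)] $W_t$ is monotone, $W_t(ww')=W_t(w)W_t(w')$, and $W_{\M f(u)}(w)=W_u(w\circ f)$.
\item[(b)] $\varphi_{u,d}(ab)=\varphi_{u,d}(a)\varphi_{u,d}(b)$ and $\varphi_{u,d}(0)=0$.
\item[(c)] $W_u(w)\leq\prod_{d\in D_0}\varphi_{u,d}(w(d))$, for reduced $u\in\M D$ and finite $D_0\subseteq D$.
\item[(d)] Suppose that $\bigvee_{k\in K}a_k=1$. Let $p:X\times K\to X$ be the projection and $w(x,k):=a_k$. Then $\bigvee\{\,W_u(w)\mid\M p(u)=t\,\}=1$, for all $t\in\M X$.
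\end{enumerate}
\end{lem}
\begin{proof}
For (a), use Lemma~\ref{lem:monotone} and apply~$\E$ to $\Delta_{ww'}=\Delta_w\then\Delta_{w'}$ and $f_*\then\Delta_w=\Delta_{w\circ f}\then f_*$. Statements (b) and (c) follow from (a) and Lemma~\ref{lem:vanish}. For~(d), apply~$\E$ to $p^*\then\Delta_w\then p_*=\id$.
\end{proof}

The idea is to use~(d) with weights satisfying $a_k^2=0$, so that an element with a repeated variable evaluates to~$0$. The difficulty is that two occurrences of a variable may be evaluated by different maps~$\varphi_{u,d}$. We therefore need a quantale on which all such maps are close to being below the identity. It comes from a colouring theorem of Shelah.

\begin{thm}[{Shelah \cite[Section~4]{She97}}]\label{thm:shelah}
Let $\nu$ be an infinite regular cardinal and $\theta:=\nu^{++}$. There is a colouring $c:[\theta]^2\to\theta$ with the following property. For every sequence $(U_\alpha)_{\alpha<\theta}$ of pairwise disjoint subsets of~$\theta$ of size less than~$\nu$ and every colour~$\gamma$, there are $\alpha<\beta$ such that $c\{y,z\}=\gamma$ for all $y\in U_\alpha$ and $z\in U_\beta$.
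\end{thm}

A standard coding argument turns this colouring into a graph. For a reflexive, symmetric relation~$\adj$, we write $N(R):=\{\,z\mid y\adj z\text{ for some }y\in R\,\}$. Two sets $S$ and $T$ are \emph{compatible} if $N(S)\cap T=\emptyset$. In particular, compatible sets are disjoint.

\begin{lem}\label{lem:graph}
There are arbitrarily large regular cardinals $\theta>\kappa$ that carry a reflexive, symmetric relation~$\adj$ with the following properties.
\begin{enumerate}
\item[(a)] Let $S_\alpha\cup\{y_\alpha\}$, for $\alpha<\theta$, be pairwise disjoint small sets with $y_\alpha\notin S_\alpha$. Then there are $\alpha<\beta$ such that $y_\alpha\adj y_\beta$ while $S_\alpha$ and $S_\beta$ are compatible.
\item[(b)] If $R$ is small, $N(R)$ contains no set of the form $\theta\setminus\zeta$ with $\zeta<\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Take any $\lambda\geq\kappa$ and set $\nu:=(2^\lambda)^+$ and $\theta:=\nu^{++}$. By Hausdorff's formula, $(\nu^+)^{<\kappa}=\nu^+$. Hence there are only $\nu^+$ pairs $\langle Q,P\rangle$ of small sets with $P\subseteq Q\subseteq\nu^+$. Composing~$c$ with a surjection, we may use these pairs as colours. Fix distinct sets $A_y\subseteq\nu^+$, for $y<\theta$. For $y\neq z$ with $c\{y,z\}=\langle Q,P\rangle$, we define
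\[
 y\adj z\quad:\iff\quad A_y\cap Q=P=A_z\cap Q.
\]

For~(a), choose small sets $Q_\alpha$ such that $A_z\cap Q_\alpha\neq A_{y_\alpha}\cap Q_\alpha$, for all $z\in S_\alpha$. Passing to a subsequence, we may assume that $\langle Q_\alpha,A_{y_\alpha}\cap Q_\alpha\rangle$ is constant. Theorem~\ref{thm:shelah}, applied to this colour and the sets $S_\alpha\cup\{y_\alpha\}$, yields the desired indices.

For~(b), suppose that above every $\zeta<\theta$ there is a small set~$R$ such that $N(R)$ contains a non-empty final segment. We choose recursively such sets~$S_\alpha$, together with points $y_\alpha$ above them, so that $S_\alpha$ lies above all previous choices and inside all previous final segments. No two of the~$S_\alpha$ are compatible, which contradicts~(a). So there is some~$\zeta$ with no such set above it. We replace $\theta$ by the isomorphic order $\theta\setminus\zeta$.
\end{proof}

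Given such a relation, let $\mathcal S$ now be the set of all small $S\subseteq\theta$ in which no two distinct elements are related. A product of such sets is defined if they are pairwise compatible, and then it is their union. Let $\mathcal J$ consist of all subsets of sets $\zeta\cup N(R)$ with $\zeta<\theta$ and $R$ small. This family is closed under small unions and does not contain~$\theta$. We define
\[
 \cl A:=\{\,S\in\mathcal S\mid\text{for every $Z\in\mathcal J$ there is some $T\in A$ with }T\cap Z\subseteq S\,\}
\]
and, for $y,\zeta<\theta$,
\[
 a_y:=\{\,S\in\mathcal S\mid y\in S\,\},\qquad e_\zeta:=\{\,S\in\mathcal S\mid S\cap\zeta\neq\emptyset\,\}.
\]

\begin{lem}\label{lem:rigid}
The closed sets form an integral $\kappa$-quantale~$V_\theta$ that contains all $a_y$ and~$e_\zeta$.
\begin{enumerate}
\item[(a)] $y\adj z$ implies $a_ya_z=0$. Furthermore, $\bigvee_{y\geq\zeta}a_y=1$ and $e_\zeta\neq1$.
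\item[(b)] Suppose that $\varphi:V_\theta\to V_\theta$ preserves binary products and~$0$. For all sufficiently large $\zeta<\theta$, we have $\varphi(a_y)\leq a_y\vee e_\zeta$ for all $y\geq\zeta$.
\end{enumerate}
\end{lem}
\begin{proof}
It is immediate that $\cl$ is a closure operator with $\cl\emptyset=\emptyset$ and $\cl\{\emptyset\}=\mathcal S$. For~\eqref{eq:nucleus}, let $S=\prod_iS_i$ with $S_i\in\cl A_i$, and let $Z\in\mathcal J$. Choose recursively $T_i\in A_i$ with
\[
 T_i\cap\Bigl(Z\cup N(S)\cup\bigcup_{j<i}N(T_j)\Bigr)\subseteq S_i.
\]
Suppose that $y\adj z$ with $y\in T_j$, $z\in T_i$, and $j<i$. Then $z\in N(T_j)$ gives $z\in S_i$. Hence $y\in N(S)$, which gives $y\in S_j$. This is impossible since $S_j$ and $S_i$ are compatible. So $T:=\prod_iT_i$ is defined, and $T\cap Z\subseteq S$. Thus Lemma~\ref{lem:nucleus} applies. As $\{y\}$ and $\zeta$ belong to~$\mathcal J$, we have $a_y=\cl\{\{y\}\}$ and $e_\zeta=\cl e_\zeta$.

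(a) If $y\adj z$, the product $\{y\}\{z\}$ is undefined. For every $Z\in\mathcal J$, there is some $y\geq\zeta$ with $\{y\}\cap Z=\emptyset$, so the join is~$1$. Finally, $\emptyset\notin e_\zeta$.

(b) If the claim holds for one~$\zeta$, it holds for all larger ones. Suppose that it holds for none. For every~$\zeta$, we then find $y\geq\zeta$ and $S\in\varphi(a_y)$ with $y\notin S$ and $S\cap\zeta=\emptyset$. By recursion, we obtain a sequence as in Lemma~\ref{lem:graph}\,(a) with $S_\alpha\in\varphi(a_{y_\alpha})$. For the indices $\alpha<\beta$ provided by that lemma,
\[
 S_\alpha\cup S_\beta\in\varphi(a_{y_\alpha})\varphi(a_{y_\beta})=\varphi(a_{y_\alpha}a_{y_\beta})=\varphi(0)=\emptyset,
\]
which is absurd.
\end{proof}

\begin{prop}\label{prop:atomic}
Every $t\in\M X$ has an atomic refinement.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:supports}, there is up to isomorphism only a set of triples $\langle C,r,c\rangle$ with $r\in\M C$ reduced and $c\in C$. Choose $\theta$ as in Lemma~\ref{lem:graph} larger than their number, and let $\E$ be an extension to $V_\theta$-relations. By Lemma~\ref{lem:W}\,(a), isomorphic triples have the same map $\varphi_{r,c}$. As $\theta$ is regular, there is a single $\zeta<\theta$ such that
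\[
 \varphi_{r,c}(a_y)\leq a_y\vee e_\zeta,\qquad\text{for all $r$, $c$, and $y\geq\zeta$.}
\]
Let $p:X\times(\theta\setminus\zeta)\to X$ be the projection and $w(x,y):=a_y$. By Lemmas \ref{lem:W}\,(d) and \ref{lem:rigid}\,(a), there is some~$s$ with $\M p(s)=t$ and $W_s(w)\not\leq e_\zeta$. Write $s=\M f(u)$ with $u$ reduced. Then $u$ is a refinement of~$t$.

To see that it is atomic, suppose that $u=\M q(r)$, where $r$ is reduced and $q(c)=q(c')$ for some $c\neq c'$. Let $f(q(c))=\langle x,y\rangle$. Since $a_y^2=0$, Lemma~\ref{lem:W} gives
\[
 W_s(w)=W_r(w\circ f\circ q)\leq\varphi_{r,c}(a_y)\,\varphi_{r,c'}(a_y)\leq(a_y\vee e_\zeta)^2\leq e_\zeta.
\]
This contradicts the choice of~$s$.
\end{proof}

\subsection{The presentation}

It remains to turn atomic elements into operations. This step follows the theory of generic elements of analytic functors \cite{Joy86,Web04,AV08,SZ12}. We include the proof since we need it for several sorts and infinite arities.

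\begin{prop}\label{prop:presentation}
Let $\M$ be an exact monad on $\Set^\Xi$ such that every element has an atomic refinement of small arity. Then $\M$ is $\kappa$-linear.
\end{prop}
\begin{proof}
Call $u\in\M D$ \emph{generic} if, whenever $\M g(u)=\M f(s)$, there is a function~$h$ with $f\circ h=g$ and $\M h(u)=s$. Taking $g=\id$, we see that generic elements are reduced. We prove four claims.

(i) \emph{Atomic elements are generic.} Let $u$ be atomic and $\M g(u)=\M f(s)$. As $\M$ preserves weak pullbacks, there are functions $q,q'$ and an element~$r$ with $g\circ q=f\circ q'$, $\M q(r)=u$, and $\M q'(r)=s$. Passing to a refinement, we may assume that $r$ is reduced. Then $q$ is bijective and we can take $h:=q'\circ q^{-1}$.

(ii) \emph{If $u$ and $u'$ are generic and $\M f(u)=\M f'(u')$, there is a bijection~$h$ with $f'\circ h=f$ and $\M h(u)=u'$.} Since $u$ is generic, there is such a function~$h$. Since $u'$ is generic, there is some~$k$ with $h\circ k=\id$ and $\M k(u')=u$. As $u$ is reduced, $k$~is surjective. So $h$ is its inverse.

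(iii) \emph{The element $\varepsilon(x)\in\M\{x\}$ is generic.} This is the exactness of~$\varepsilon$.

(iv) \emph{Let $u\in\M D$ and $v_d\in\M C_d$, for $d\in D$, be generic, where $v_d$ has the sort of~$d$. Set $C:=\sum_dC_d$ and let $v(d)$ be the image of~$v_d$ in $\M C$. Then $z:=\mu(\M v(u))$ is generic.} Suppose that $\M f(s)=\M g(z)=\mu(\M(\M g\circ v)(u))$. As $\mu$ is exact, there is some~$r$ with
\[
 \mu(r)=s\qquad\text{and}\qquad\M\M f(r)=\M(\M g\circ v)(u).
\]
As $u$ is generic, there is a function~$k$ with $\M f\circ k=\M g\circ v$ and $\M k(u)=r$. As $v_d$ is generic, there is a function~$h_d$ with $f\circ h_d=g|_{C_d}$ and $\M h_d(v_d)=k(d)$. Together the~$h_d$ form a function~$h$ with $f\circ h=g$ and $\M h\circ v=k$. Hence $\M h(z)=\mu(\M k(u))=s$.

Now take one operation for every isomorphism type of generic elements of small arity, and take all linear equations that hold in~$\M$. Evaluation of terms gives a morphism from the monad they present to~$\M$. It is surjective by~(i).

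For injectivity, note that every term has a small set of variable occurrences since $\kappa$ is regular. So each term over~$X$ has the form $s[f]$, where $s$ is a linear term with a small set~$D$ of variables and $f:D\to X$ is a renaming. By (iii), (iv), and induction, the value of~$s$ in $\M D$ is generic. Suppose that $s[f]$ and $s'[f']$ have the same value. By~(ii), there is a bijection~$h$ such that $f'\circ h=f$ and the equation $s[h]=s'$ holds in~$\M$. This equation is linear, and $s[f]=s'[f']$ is an instance of it.
\end{proof}

\begin{thm}\label{thm:main}
Let $\kappa$ be an infinite regular cardinal and $\M$ an arbitrary monad on $\Set^\Xi$. Then $\M$ distributes over $\Pow_V$ for every $\kappa$-quantale~$V$ if, and only if, it is $\kappa$-linear.
\end{thm}
\begin{proof}
$(\Leftarrow)$ is Proposition~\ref{prop:easy}.

$(\Rightarrow)$ By Theorem~\ref{thm:beck}, assumption~\eqref{eq:hyp} holds. The monad is bounded by Proposition~\ref{prop:bounded}, and hence exact by Corollary~\ref{cor:exact}. By Propositions \ref{prop:supports} and~\ref{prop:atomic}, every element has an atomic refinement of small arity. So Proposition~\ref{prop:presentation} applies.
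\end{proof}

As every $\Pow_V$ is commutative, the case $\kappa=\aleph_0$ and Proposition~\ref{prop:easy} give the following.

\begin{cor}\label{cor:commutative}
A monad on $\Set$ distributes over every commutative monad if, and only if, it is presented by finitary operations and linear equations.
\end{cor}

\section{The choice of weights}
\label{sec:choice}

The quantales in the above proof are large and depend on the monad. For a monad that is known to be finitary, we can replace them by a single familiar one, and Shelah's theorem is not needed. The \emph{\L ukasiewicz quantale}~$\Luk$ is the interval $[0,1]$ with the product $a\odot b:=\max\{0,a+b-1\}$.

\begin{thm}
A finitary monad on $\Set^\Xi$ distributes over $\Pow_{\Luk}$ if, and only if, it is $\aleph_0$-linear.
\end{thm}
\begin{proof}
Only $(\Rightarrow)$ needs a proof. A finitary monad is bounded, every element has a refinement, and all reduced elements have finite arity. By Corollary~\ref{cor:exact} and Proposition~\ref{prop:presentation}, it suffices to find an atomic refinement of a given $t\in\M X$.

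Apply Lemma~\ref{lem:W}\,(d) to the weights $a_k:=1-1/k$, for $k\geq1$. We obtain some~$u$ with $\M p(u)=t$ and $W_u(w)>0$. On a finite support of~$u$, the function~$w$ is bounded by some~$a_n$. Writing $a_n$ also for constant functions with this value, we get
\[
 W_t(a_n)=W_u(a_n)\geq W_u(w)>0.
\]
An element of~$\Luk$ has $n$-th power~$0$ exactly when it is at most~$a_n$. So Lemma~\ref{lem:W}\,(b) implies $\varphi_{r,c}(a_n)\leq a_n$, for all $r$ and~$c$. For every refinement $r\in\M C$ of~$t$, it follows that
\[
 0<W_t(a_n)=W_r(a_n)\leq\max\{0,\,1-|C|/n\}.
\]
Thus $|C|<n$, and we can choose a refinement~$v$ of~$t$ whose arity has maximal size. If $v=\M q(r)$ with $r$ reduced, then $q$ is surjective and $r$ is also a refinement of~$t$. By maximality, $q$~is bijective. So $v$ is atomic.
\end{proof}

We conclude with three limits on how far the class of weights can be reduced.

\begin{exa}\label{ex:limits}
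Every functor~$\F$ on $\Set$ induces a two-sorted monad
\[
 \M_\F\langle X_0,X_1\rangle:=\langle X_0,\ X_1+\F X_0\rangle.
\]
Its unit is the inclusion, and its multiplication identifies the two copies of $\F X_0$. If $\E$ extends~$\F$ to the Kleisli category of~$\N$, then $\langle R_0,R_1\rangle\mapsto\langle R_0,R_1+\E R_0\rangle$ extends the monad~$\M_\F$. So $\M_\F$ distributes over~$\N$. Below we use that linear equations preserve the number of occurrences of each variable. In a $\kappa$-linear monad, every element therefore has a least support, which is small.

(a) \emph{The ordinary power set does not suffice, even for finitary monads.} The finite power-set functor~$\F$ preserves weak pullbacks and therefore extends to relations~\cite{Bar70}. So $\M_\F$ distributes over~$\Pow$. As $\M_\F$ is finitary, a linear presentation could only have finitary operations, and the arities of the refinements of any given element would be bounded. But every non-empty finite set is a refinement of a singleton.

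(b) \emph{No set of quantales suffices for arbitrary monads.} More generally, let $(\N_i)_{i\in I}$ be a set of monads on $\Set$, each having an algebra with at least two elements. Sufficiently large powers of these algebras have the same cardinality. So some set~$C$ with $|C|\geq2$ carries an algebra structure $\pi_i:\N_iC\to C$ for every~$i$. Let $\F X:=C^{C^X}$. A Kleisli morphism $R:X\to\N_iY$ induces the function
\[
 C^Y\to C^X:\ v\mapsto\pi_i\circ\N_iv\circ R,
\]
and hence a function $\F X\to\F Y$. By the algebra laws this defines an extension of~$\F$. So $\M_\F$ distributes over every~$\N_i$. It is not $\kappa$-linear for any~$\kappa$, since each $\F X$ contains a function that depends on all of its arguments.

(c) \emph{For uncountable~$\kappa$, integral quantales do not suffice.} Let $\F X$ be the set of sequences in~$X$ modulo finite changes. For an integral $\kappa$-quantale, set
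\[
 \E R(x,y):=\bigvee_{n<\omega}\prod_{i\geq n}R(x_i,y_i).
\]
The products increase with~$n$, so the value does not depend on the representatives. Clearly $\E f_*=(\F f)_*$, and $\E$ preserves composition by axiom~(3). But the supports of the identity sequence in $\F\omega$ are the cofinite sets, and there is no least one.
\end{exa}

\section{Conclusion}

On many-sorted sets, linear presentations account for all monads that distribute over every weighted power set (Theorem~\ref{thm:main}), and finitary linear ones for all monads that distribute over every commutative monad (Corollary~\ref{cor:commutative}). For the unweighted power set on ordered sets, the criterion is exactness, and it applies in particular to all quotients of polynomial monads (Theorem~\ref{thm:pos}).

Two questions remain. Our criterion for ordered sets is not syntactic, and we do not know whether Theorem~\ref{thm:main} holds in $\Pos^\Xi$ with linear inequations in place of linear equations. It would also be interesting to know whether Corollary~\ref{cor:commutative} remains true if one only considers the monads of finite linear combinations over commutative semirings.

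\end{document}
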